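# Sensing Arbitrary Gravitational Fields with Polarized Radiation: How Many Observers Are Needed?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polarization wiggling is the drift that gravity induces in the observed polarization axis of a distant emitter. It has been proposed as a way to measure the spin of a body or the parameters of one plane gravitational wave. Can it measure a field whose form is not known in advance, and how many observers does that take? We answer both questions in linear gravity, for emitters that fill a region of space. Three observers determine the magnetic curvature of an arbitrary vector or tensor perturbation, provided they are not collinear. Collinear observers never do, however many there are. In vacuum, three observers and an arbitrarily small cloud of emitters determine the full curvature of the whole vacuum region, up to a static Newtonian field. For square integrable tensor fields we find exactly what two observers miss, and we give an explicit reconstruction from three. When vector and tensor perturbations are mixed, five generic observers determine the magnetic curvature on any emitter region, while four do not.

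## I. Introduction

A gravitational field turns the polarization of the light that crosses it. Tangen [1] expressed this effect through an observable, the *polarization wiggle rate*. In Ref. [2] he showed that it is insensitive to scalar perturbations in linear gravity, and asked whether and how it can be used to measure vector and tensor perturbations. He treated two models with finitely many unknowns, a spinning body and a single plane wave. For each he argued, by counting parameters, that three measurements or three emitters are enough.

The polarization response to gravitational waves has since been shown to complement the pulsar timing response, and has been used to compute correlations for stochastic backgrounds [3, 4]. Timing from one location is known to be blind to the curl modes, which make up half of a general wave field [5, 6]. Displaced interferometers regain sensitivity to these modes [7]. In mathematical work on the light ray transform, redshifts recorded by a continuum of observers are used to recover singularities of the metric [8]. To our knowledge, it has not been shown that finitely many observers of polarization or redshift determine a field of arbitrary form.

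The objective of this paper is to prove this, and to find the least number of observers. The field to be measured is the magnetic part $B$ of the Weyl tensor, which is all that wiggling depends on. The results are as follows.

| Perturbation | Region filled by emitters | What is determined | Observers |
|---|---|---|---|
| Vector | Convex, containing the observers | $B$ in that region | 3 |
| Tensor | Connected, meeting a line through two observers | $B$ in that region | 3 |
| Vacuum, on a connected region meeting such a line | Any open subset | Curvature of the whole vacuum region, up to a static Newtonian field | 3 |
| Arbitrary | Any open set | $B$ in that region | 5 |

None of these numbers can be lowered. No symmetry, mode expansion or boundary condition is assumed, and only the third row uses Einstein's equations.

Section II reviews the wiggle rate and turns it into local data. Sections III and IV treat vector and tensor perturbations, and the central argument is in Section IV C. Section V applies it to vacuum fields. Section VI treats mixed perturbations.

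We use the signature $(-+++)$ and $c=1$. All fields are smooth. For a spatial tensor $S$ we write $S(v,v')=S_{ij}v^iv'^j$ and $(\operatorname{curl}S)_{ij}=\varepsilon_{ikl}\partial_kS_{lj}$. A symmetric, traceless, divergence-free tensor is called TT.

## II. Polarization Wiggling in Linear Gravity

### A. The Wiggle Rate

Let the metric be $\Omega(\eta)^2(\eta_{\mu\nu}+h_{\mu\nu})$. Emitters and observers are at rest in the background and carry nonrotating frames. Each emitter radiates with constant linear polarization. We work in the conformal frame, since the physical wiggle rate differs only by the known factor $\Omega^{-1}$ at reception [2].

Put $w_i=h_{0i}$ and $\mathcal B=\nabla\times w$, and let a dot denote $\partial_\eta$. The linearized magnetic Weyl tensor is the symmetric part of $\frac12\varepsilon_{ikl}R_{0jkl}$:

$$
B_{ij}=\tfrac12\left[\partial_{(i}\mathcal B_{j)}-(\operatorname{curl}\dot h)_{(ij)}\right].\tag{1}
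$$

It is gauge invariant and traceless, and $\partial_i\partial_jB_{ij}=0$.

Consider light emitted at the event $(\eta,x)$ and received by an observer at $a$. With $r=x-a$ and $n=r/|r|$, its wiggle rate is [1, 2]

$$
\omega_a(\eta,x)=\int_0^{|r|}B_{ij}\big(\eta+|r|-s,\;a+sn\big)\,n^in^j\,ds,\tag{2}
$$

up to an overall sign convention. Indeed, two successive rays and the two worldlines bound a thin strip. To first order, the holonomy around this strip rotates the screen by the flux of one Riemann component, which is $B(n,n)$.

By eq. (1), scalar perturbations give $B=0$. Vector perturbations give $B_{ij}=\frac12\partial_{(i}\mathcal B_{j)}$. Tensor perturbations give $B=-\frac12\operatorname{curl}\dot h^{\rm TT}$, which is TT.

### B. Local Data

Let the emitters fill an open set $U$. Moving the emission event backwards along the ray changes only the upper limit in eq. (2). Therefore

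$$
q_a\equiv B(x-a,\,x-a)=|r|^2\,(n\cdot\nabla-\partial_\eta)\,\omega_a .\tag{3}
$$

The observer at $a$ thus measures $q_a$ on $U$, whatever the gravitational field is between $U$ and $a$.

We call a perturbation *invisible* if $\omega_a=0$ for all emitters, observers and times. By linearity, the observers determine $B$ within a class of perturbations exactly when every invisible member of the class has $B=0$.

### C. Collinear Observers

Suppose all observers lie on a line $\ell$, and let $h$ be invariant under reflection in every plane containing $\ell$. Since $B$ is a pseudotensor, $B(v,v)=0$ at points of such a plane for all $v$ tangent to it. Every observed ray lies in one of these planes, so $h$ is invisible.

There are examples with $B\ne0$ on any given open set. Use cylindrical coordinates $(\rho,\varphi,\sigma)$ about $\ell$. A vector example is $w=\nabla\times\big(f(\rho,\sigma)e_\varphi\big)$, with $f\neq0$ supported in a small disc off the axis. Its field $\mathcal B$ is nonzero and compactly supported, so it is not a Killing field and $B\neq 0$. A tensor example is

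$$
h^{\rm TT}=\operatorname{Re}\int d^3k\,A(|k|,\theta)\,(e_\theta\otimes e_\theta-e_\varphi\otimes e_\varphi)\,e^{ik\cdot x-i|k|\eta}.
$$

Here the angles refer to $k$, and $A\ne0$ has compact support off the axis. This field is analytic and solves the vacuum equations on a flat background.

**Result 1.** *No collinear set of observers, and in particular no pair, determines $B$ for vector, tensor or vacuum perturbations.*

## III. Vector-induced Polarization Wiggling

Let $a_1,a_2,a_3$ be non-collinear points of a convex region $U$, and put $r_i=x-a_i$. For an invisible vector perturbation, eq. (3) says that $r_i\cdot\mathcal B/|r_i|$ is constant along each ray from $a_i$. Hence

$$
r_i\cdot\big(\mathcal B(x)-\mathcal B(a_i)\big)=0\quad\text{on }U.\tag{4}
$$

Setting $x=a_j$ shows that the three vectors $\mathcal B(a_i)$, regarded as velocities of the vertices, preserve the side lengths of the triangle. A triangle is infinitesimally rigid, so they are the values of a Euclidean Killing field $\xi$.

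The field $\xi$ also satisfies eq. (4). Thus $r_i\cdot(\mathcal B-\xi)=0$ for all three $i$. The $r_i$ form a basis off the plane of the observers, so $\mathcal B=\xi$ on $U$ by continuity. This gives $B=0$.

**Result 2.** *Three non-collinear observers in a convex emitter region determine $B$ there, for every vector perturbation.*

## IV. Tensor-induced Polarization Wiggling

In Sections IV B–D we fix the time and use only that $B$ is TT. The results therefore hold for any expansion history and any law of propagation.

### A. One Observer

A finite sum of plane waves is determined by one observer and any open set of emitters. In that case $q_a$ is a sum of distinct exponentials with polynomial coefficients, and such terms are linearly independent.

The three emitters proposed in Ref. [2] cannot distinguish all plane waves, however. At fixed frequency and direction, their three complex signal amplitudes are linear in the two complex wave amplitudes. For two different directions, the difference of the signals is a linear map $\mathbb C^4\to\mathbb C^3$, which has a kernel. Hence two distinct wave states always exist with identical signals.

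For a general field one observer is insufficient even with emitters everywhere, by Result 1.

### B. Two Observers

We first derive an identity linking the data of two observers $a$ and $b$. Put $r=x-a$ and $s=x-b$, and define

$$
L_a=r\times\nabla,\qquad L_b=s\times\nabla,\qquad \Lambda=L_a\cdot L_b+L_b\cdot L_a .
$$

The operator $\Lambda$ is familiar from the two-centre problem [9]. We claim that every TT field satisfies

$$
\Lambda\,B(r,s)=L_b^2\,q_a+L_a^2\,q_b .\tag{5}
$$

For any function $f$,

$$
L_a\cdot L_b f=(r\cdot s)\nabla^2f-r^is^j\partial_i\partial_jf-2\,r\cdot\nabla f .
$$

Let $D$ be a derivative that acts only on the components of $B$, and put $A_{mn}=\delta_{mn}D^2-D_mD_n$. Write $B_{rs}=B(r,s)$, and similarly for other contractions. The Leibniz rule and the TT conditions give

$$
\begin{aligned}
L_b^2q_a&=A_{ss}B_{rr}-(s\cdot D)(4B_{rs}+2B_{rr})-4B_{rs}-2B_{ss},\\
\Lambda B_{rs}&=2A_{rs}B_{rs}-(s\cdot D)(4B_{rs}+2B_{rr})-(r\cdot D)(4B_{rs}+2B_{ss})\\
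&\quad-8B_{rs}-2B_{rr}-2B_{ss}.
\end{aligned}
$$

The expression for $L_a^2q_b$ follows by exchanging $r$ and $s$. With $K=r\times s$, the right side of eq. (5) minus the left side is therefore

$$
A_{ss}B_{rr}+A_{rr}B_{ss}-2A_{rs}B_{rs}=K^iK^j\varepsilon_{imp}\varepsilon_{jnq}A_{mn}B_{pq}.
$$

The first term of $A_{mn}$ contributes $-(\nabla^2B)(K,K)$. The curl of a TT tensor is symmetric, so the second contributes $-(\operatorname{curl}\operatorname{curl}B)(K,K)=(\nabla^2B)(K,K)$. These cancel, which proves eq. (5).

Now let $B\in L^2(\mathbb R^3)$, with emitters everywhere. Put $e=b-a$ and $Y=B(e,e)=q_a+q_b-2B_{rs}$. By eq. (5),

$$
\Lambda Y=\Sigma\equiv\Lambda(q_a+q_b)-2\big(L_b^2q_a+L_a^2q_b\big),
$$

and $\Sigma$ is known from the data. With the origin midway between the observers, $\Lambda=2(x\times\nabla)^2-\frac12(e\times\nabla)^2$. Fourier transformation gives

$$
\left(\nabla_S^2+\tfrac14|e\times k|^2\right)\hat Y=\tfrac12\hat\Sigma,\tag{6}
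$$

where $\nabla_S^2$ is the Laplacian on the sphere of directions of $k$.

On each sphere $|k|=\text{const}$, the operator in eq. (6) is self-adjoint with discrete spectrum. Since $|e\times k|^2>0$ almost everywhere, the min-max principle shows that each eigenvalue is strictly increasing in $|k|$. The operator is thus invertible except at countably many radii. These have measure zero, so eq. (6) determines $Y$.

If $q_a=q_b=0$, it follows that $B_{rs}=0$. Then $B$ vanishes on the plane spanned by $r$ and $s$. Being traceless, it has the form

$$
B=e_\varphi\otimes V+V\otimes e_\varphi,\qquad V\cdot e_\varphi=0,\tag{7}
$$

where $\varphi$ is the azimuth about the line $ab$. The vector $Br=(V\cdot r)e_\varphi$ is divergence-free because $B$ is TT. Hence $V\cdot r$ is independent of $\varphi$, and so is $V\cdot s$. This makes $V$ axisymmetric, so $B$ has the symmetry of Section II C.

**Result 3.** *With emitters everywhere, two observers miss exactly those square integrable TT fields that are symmetric under all reflections in planes containing both observers.*

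### C. Three Observers

We now drop all assumptions at infinity. Let $B$ be TT on a connected open set $U$, with $q_{a_1}=q_{a_2}=q_{a_3}=0$ for three non-collinear points. We will find all such fields.

In this subsection $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and repeated indices are not summed. Let $\ell_i$ be the line through $a_j$ and $a_k$, and let $\rho_i$ be the distance from it. Define

$$
r_i=x-a_i,\qquad e_i=a_k-a_j,\qquad K_i=r_j\times r_k=e_i\times r_j,\qquad u_i=B(r_j,r_k).
$$

The field $K_i$ generates rotations about $\ell_i$.

Off the plane of the observers, $J=r_1\cdot(r_2\times r_3)$ is nonzero and the $u_i$ determine $B$. There the functions $R_i=\frac12|r_i|^2$ are local coordinates. In this subsection $\partial_i$ means $\partial/\partial R_i$, so that $K_i\cdot\nabla=J\partial_i$. We begin on a small coordinate box, which we may shrink when needed.

**1. Axisymmetric potentials.** Put $X_i=u_i/J$. Then $Br_i=X_kK_j+X_jK_k$. The conditions $\nabla\cdot(Br_i)=0$ and $\operatorname{tr}B=0$, which together are equivalent to $B$ being TT, become

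$$
\partial_jX_k+\partial_kX_j=0,\qquad \sum_i g_iX_i=0,\tag{8}
$$

where

$$
g_i=K_j\cdot K_k=(r_i\cdot r_j)(r_i\cdot r_k)-(r_j\cdot r_k)|r_i|^2 .
$$

We have $r_i\cdot r_j=R_i+R_j-\frac12|e_k|^2$. So $g_i$ is a polynomial in the $R$'s that is affine in each of $R_j$ and $R_k$, and its coefficient of $R_jR_k$ is 1.

Let $m_i=\partial_jX_k=-\partial_kX_j$. Three uses of eq. (8) give $\partial_im_i=-\partial_im_i$, so $m_i$ is independent of $R_i$. Choose $\alpha_i(R_j,R_k)$ with $\partial_j\partial_k\alpha_i=m_i$. Then $X_i-\partial_i(\alpha_j-\alpha_k)$ depends only on $R_i$, and it can be absorbed into $\alpha_j$. Hence

$$
u_i=K_i\cdot\nabla(\alpha_j-\alpha_k),\tag{9}
$$

with $\alpha_i$ axisymmetric about $\ell_i$. We remain free to add the same function of $R_i$ to $\alpha_j$ and $\alpha_k$. The trace condition becomes

$$
T_1+T_2+T_3=0,\qquad T_i=g_k\,\partial_k\alpha_i-g_j\,\partial_j\alpha_i .\tag{10}
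$$

Note that $T_i$ is affine in $R_i$.

**2. Separation of variables.** Let $\Pi_i$ replace a function by its first-order Taylor polynomial in $R_i$ about a fixed value. Since $\Pi_iT_i=T_i$, eq. (10) allows us to define

$$
\Phi_i=(1-\Pi_i)T_k=-(1-\Pi_i)T_j .
$$

The two expressions show that $\Phi_i$ is affine in each of $R_j$ and $R_k$. Let $\gamma_i(R_i)$ be its coefficient of $R_jR_k$, so that $\Pi_i\gamma_i=0$.

Add an antiderivative of $\gamma_i$ to both $\alpha_j$ and $\alpha_k$. This changes $T_k$ by $-g_i\gamma_i$, which removes the $R_jR_k$ term of $\Phi_i$. It leaves $T_i$ unchanged, and hence also $\Phi_j$ and $\Phi_k$. We may therefore assume that no $\Phi_i$ has an $R_jR_k$ term.

**3. An integrability condition.** Use cylindrical coordinates about $\ell_1$. Measure the axial coordinate $\sigma$ along $e_1$, starting from the foot $o$ of the perpendicular from $a_1$. Put $\zeta=(a_1-o)\cdot(x-o)$, and let $\sigma_2$ be the value of $\sigma$ at $a_2$. Then

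$$
\begin{gathered}
|e_1|\,\sigma=R_2-R_3+\text{const},\qquad \rho^2=2R_2-(\sigma-\sigma_2)^2,\\
\zeta=\tfrac12(\rho^2+\sigma^2)-R_1+\text{const}.
\end{gathered}\tag{11}
$$

Any function $T$ that is affine in $R_1$ can be written uniquely as $T=(\rho^2-\zeta)F+H$, with $F$ and $H$ functions of $(\sigma,\rho)$. Define

$$
\mathcal C[T]=(\sigma\partial_\sigma-1)H+\sigma^2\rho\,\partial_\rho F .
$$

From eq. (10), $T_1=K_1\cdot(\nabla\alpha_1\times r_1)$. In the cylindrical coordinates this reads

$$
T_1=|e_1|\left[(\rho^2-\zeta)\,\partial_\sigma\alpha_1-\sigma\rho\,\partial_\rho\alpha_1\right].\tag{12}
$$

Equality of the mixed derivatives of $\alpha_1$ now gives $\mathcal C[T_1]=0$.

**4. The $T_i$ are polynomials.** By eq. (11), $\sigma$, $\rho^2$ and $\zeta$ are polynomials in the $R$'s. The vector fields $\partial_\sigma$ and $\rho\partial_\rho$ have polynomial coefficients in the coordinates $(R_2,R_3)$. Hence $\mathcal C$ preserves polynomial dependence on $R_2$. Since $T_1-\Phi_2=\Pi_2T_1$ is affine in $R_2$, it follows that $\mathcal C[\Phi_2]$ is a polynomial in $R_2$ at each fixed $R_3$.

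By step 2 we can write

$$
\Phi_2=f(R_2)\,r_1\cdot r_2+p_0(R_2)+\sigma\,p_1(R_2).
$$

Using $r_1\cdot r_2=\rho^2-\zeta+\sigma(\sigma-\sigma_2)$, $\partial_\sigma R_2=\sigma-\sigma_2$ and $\rho\partial_\rho R_2=\rho^2$, we find

$$
\mathcal C[\Phi_2]=\sigma^2(f+2R_2f')+\sigma(\sigma-\sigma_2)(p_0'+\sigma p_1')-p_0 .\tag{13}
$$

This is a cubic in $\sigma$ whose coefficients depend only on $R_2$. Evaluate it at four values of $R_3$. The resulting Vandermonde system has a constant nonzero determinant, so each coefficient is a polynomial in $R_2$. The coefficients of $\sigma^0$ and $\sigma^3$ show that $p_0$ and $p_1$ are polynomials.

In particular, the coefficient of $R_3$ in $\Phi_2$, which is $-p_1/|e_1|$, is a polynomial. The same argument with $\ell_3$ and $T_3$ in place of $\ell_1$ and $T_1$ shows that the coefficient of $R_1$, which is $f$, is a polynomial. So $\Phi_2$ is a polynomial, and by symmetry so are $\Phi_1$ and $\Phi_3$. Finally,

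$$
T_1=\Phi_2-\Pi_2\Phi_3+\Pi_2\Pi_3T_1
$$

is a polynomial, and likewise $T_2$ and $T_3$.

By eq. (12), $\partial_\sigma\alpha_1$ is then a polynomial in $(\sigma,\rho^2)$. So $\alpha_1$ is such a polynomial plus a function $\beta(\rho)$. The second term of eq. (12) shows that $\rho\beta'$ is a polynomial in $\rho^2$. Therefore

$$
\alpha_i=P_i+c_i\log\rho_i,\tag{14}
$$

where $P_i$ is a polynomial in $x$ and $c_i$ is a constant.

**5. The polynomials drop out.** Place the origin on $\ell_1$. By eqs. (9) and (14), $u_1$ is the polynomial $p=K_1\cdot\nabla(P_2-P_3)$ plus a rational function of degree at most zero. By eq. (5) for the pair $a_2,a_3$, we have $\Lambda u_1=0$. This is an identity between rational functions, so it holds on all of space.

Suppose $p\ne0$, and let $p_N$ be its leading homogeneous part. It is the derivative of a polynomial along $K_1$, so its average over rotations about $\ell_1$ is zero. In particular $N\ge1$.

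The operator $\Lambda$ equals $2(x\times\nabla)^2$ plus terms that lower the degree. The terms of degree $N$ in $\Lambda u_1=0$ therefore give $(x\times\nabla)^2p_N=0$. Thus $p_N$ is constant on spheres and equals its rotational average, which is zero. This contradiction shows that $p=0$. The same holds for $u_2$ and $u_3$.

We may therefore take $\alpha_i=c_i\log\rho_i$. Eq. (12) gives $T_i=-c_i\,e_i\cdot r_i$, and the gradient of eq. (10) gives $\sum_ic_ie_i=0$. The only linear relation between the sides of a triangle is $\sum_i e_i=0$, so all the $c_i$ equal one constant $c$. We obtain

$$
u_i=c\,u_i^*,\qquad u_i^*\equiv K_i\cdot\nabla\log(\rho_j/\rho_k).\tag{15}
$$

**6. Extension to $U$.** The function $u_i^*$ is analytic off the three lines. It is unbounded near every point of $\ell_j$ other than the two vertices, because $K_i$ is there nonzero and normal to the plane of the observers. In particular, it does not vanish identically.

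It follows that $c$ is locally constant off the plane. Smoothness of $u_i$ forces $c$ to have the same value on both sides of the plane. Removing three lines leaves $U$ connected, so eq. (15) holds with a single constant. If $U$ meets one of the lines, local boundedness of the $u_i$ forces $c=0$.

**Result 4.** *Let $B$ be TT on a connected open set $U$, with $q_{a_1}=q_{a_2}=q_{a_3}=0$ for three non-collinear points. Then eq. (15) holds off the three lines for one constant $c$. If $U$ meets a line through two of the points, then $B=0$ on $U$. Three non-collinear observers thus determine $B$ on such a region, for every tensor perturbation.*

*Remark 1.* The condition on $U$ cannot simply be dropped. The three altitudes of a triangle are concurrent, which is the identity $\sum_ie_i\cdot r_i=0$. Hence $\alpha_i=\log\rho_i$ solves eq. (10), and eq. (15) defines a nonzero TT field with $q_{a_i}=0$ on either side of the plane.

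### D. Reconstruction

For square integrable $B$ and emitters everywhere, the field can be computed explicitly. Eq. (3) gives the three functions $q_{a_i}$. Solving eq. (6) for each pair of observers gives $B(e_i,e_i)$ for $i=1,2,3$. These fix the components $B_{MN}$, $M,N\in\{1,2\}$, tangent to the plane of the observers. The TT conditions give the rest:

$$
\hat B_{M3}=-\frac{k_N\hat B_{MN}}{k_3},\qquad B_{33}=-B_{11}-B_{22}.
$$

For a metric perturbation that decays at infinity, eq. (1) then yields $\dot h^{\rm TT}=2\nabla^{-2}\operatorname{curl}B$. Only a time-independent part of $h^{\rm TT}$ is left undetermined, and no wiggle measurement can see that part.

## V. Measuring a Vacuum Field with a Small Cloud of Emitters

Take a flat background. Let the linearized vacuum equations hold at all times in a connected open set $\mathcal O$ that meets one of the lines $\ell_i$. An example is the exterior of a bounded material system. The emitters fill an arbitrarily small ball $U\subset\mathcal O$, which we may take to be disjoint from the lines.

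In $\mathcal O$ the curvature consists of $B$ and $E_{ij}=R_{0i0j}$. Both are TT, and the Bianchi identities give

$$
\dot B=\operatorname{curl}E,\qquad \dot E=-\operatorname{curl}B .\tag{16}
$$

Each Cartesian component therefore solves the wave equation. We use the Holmgren–John theorem [10] in the following form: a solution of the wave equation on $\mathbb R\times\mathcal O'$, with $\mathcal O'$ open and connected, is zero if it vanishes on $\mathbb R\times U$ for a nonempty open $U\subset\mathcal O'$.

Suppose the perturbation is invisible to three non-collinear observers. Applying Result 4 at each time gives

$$
B(e_i,e_i)=-2u_i=-2c(\eta)\,u_i^*\quad\text{on }\mathbb R\times U .
$$

The function $u_i^*$ is harmonic off the lines, since $\log\rho_j$ is harmonic and $K_i$ is a Killing field. The wave equation then forces $\ddot c=0$.

Consequently $B(e_i,e_i)+2c(\eta)u_i^*$ solves the wave equation on $\mathcal O$ with the lines removed. It vanishes on $\mathbb R\times U$, so it vanishes throughout. But $B$ is smooth on $\mathcal O$, while some $u_i^*$ is unbounded near the line that meets $\mathcal O$. Hence $c=0$, and $B=0$ on $\mathbb R\times U$. A second use of the theorem gives $B=0$ on $\mathbb R\times\mathcal O$.

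By eq. (16), $E$ is then static and curl-free. Being TT, it is locally the Hessian of a harmonic function, which is a static Newtonian tidal field.

**Result 5.** *The wiggle rates of an arbitrarily small cloud of emitters, recorded at all times by three non-collinear observers, determine the linearized Riemann tensor on $\mathbb R\times\mathcal O$ up to a static Newtonian tidal field.*

The exception is unavoidable, since scalar perturbations are invisible. Result 5 covers both models of Ref. [2]. It also covers every higher current multipole, the near zone of a radiating system, and any superposition of waves.

*Remark 2.* In synchronous gauge, the redshift between freely falling bodies is $z=\frac12\int\dot h(n,n)\,ds$. Its time derivative is given by eq. (2) with $-E$ in place of $B$. The same proof shows that three non-collinear timing stations determine $E$ in a vacuum region, including the curl modes that one station misses [5].

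## VI. Mixed Vector and Tensor Perturbations

For a general perturbation, $B$ is not divergence-free, and more observers are needed.

### A. Five Observers Suffice

At each point, five observers give five linear equations $B(r_m,r_m)=q_{a_m}$ for the five components of $B$. The determinant is a polynomial in $x$ and the $a_m$. We show that it is not identically zero.

Take $a_1,a_2,a_3$ distinct on a line, and $a_4\ne a_5$ off it. Choose a plane through the line that contains neither $a_4$ nor $a_5$, and on which their orthogonal projections differ. Choose $x$ in this plane, off the first line and off the line joining the projections.

If all five $q_{a_m}$ vanish at $x$, the first three equations make $B$ vanish on the plane, so $B$ has the form (7). The last two read $(r_m\cdot e_\varphi)(r_m\cdot V)=0$ for $m=4,5$, and they force $V=0$.

For observers outside a proper algebraic set of configurations, the determinant is therefore nonzero for a dense set of $x$. Linear algebra and continuity then give $B$ on any emitter region.

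### B. Four Observers Do Not

Fix four observers. Choose a point $x_0$ off the lines joining them, near which the four conditions $Q(r_m,r_m)=0$ on a traceless symmetric tensor have constant rank. Such points are dense. Near $x_0$ these conditions have an analytic, nowhere vanishing solution $Q$.

The equation $\partial_i\partial_j(fQ_{ij})=0$ has a noncharacteristic plane through $x_0$. The Cauchy–Kovalevskaya theorem for linear equations, with polynomial data on this plane, gives infinitely many independent solutions $f$ on a common small ball. Put $B=fQ$.

This $B$ comes from a metric perturbation, as repeated use of the Poincaré lemma shows:

1. The vector $\partial_iB_{ij}$ is divergence-free, so it is the divergence of an antisymmetric tensor. Hence $B$ is the symmetric part of $\operatorname{curl}T$ for some tensor $T$.
2. Write $T_{lj}=S_{lj}+\varepsilon_{ljm}v_m$ with $S$ symmetric. Then $B_{ij}=(\operatorname{curl}S)_{(ij)}+\delta_{ij}\nabla\cdot v-\partial_{(i}v_{j)}$.
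3. Taking the trace gives $\nabla\cdot v=0$, so $v=\nabla\times y$ for some $y$.

By eq. (1), $h_{ij}=-2\eta S_{ij}$ and $h_{0i}=-2y_i$ produce $B$. Cut $S$ and $y$ off outside a neighbourhood of a smaller ball $U$ around $x_0$.

By eq. (3), each $\omega_{a_m}$ is then a time-independent function on $U$ of the direction $n$ from $a_m$ alone. We cancel it by adding $\chi(|r_m|)(n\otimes\xi+\xi\otimes n)$ to $S$, where $\xi$ is tangent to the spheres about $a_m$. This adds $\chi\,n\cdot\nabla\times\xi$ to $B(n,n)$, and $n\cdot\nabla\times\xi$ can be prescribed freely on a small cap of directions.

We support this correction near the midpoint between $a_m$ and $x_0$. If $U$ is small, it meets neither $U$ nor the rays from $U$ to the other observers. The resulting perturbation is invisible, and it still has $B=fQ$ on $U$.

**Result 6.** *Five generic observers determine $B$ on every emitter region, for every perturbation. For any four observers, every open set contains an emitter region on which the invisible fields $B$ form an infinite-dimensional space.*

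## VII. Conclusions

Polarization wiggling can measure vector and tensor perturbations without a model for their form. For either type alone, three observers are necessary, and any three that are not collinear are sufficient. Observers on a line miss all fields that are mirror symmetric about it, and for square integrable tensor fields they miss nothing else. For a mixture of the two types, local determination takes five observers.

The strongest statement holds in vacuum. There, three observers of one small cloud of emitters fix the curvature of the entire vacuum region, apart from the static Newtonian part that wiggling cannot detect.

These results concern exact data, at first order in the metric perturbation, from a continuum of emitters at known positions. We have not estimated the effect of noise. The continuation in Section V is expected to be severely ill-conditioned, and eq. (6) has small denominators near its exceptional radii. It also remains open whether four observers suffice for mixed perturbations when the emitters fill all of space and the field decays at infinity.
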